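\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\dist{\operatorname{dist}}

\title{On small matroids that need large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matroid that is representable over some field is representable over a finite one.
Let $f(n)$ be the least $q$ such that every representable matroid on $n$ elements has a representation over a field with at most $q$ elements.
J.~Bell, D.~Funk, B.~D.~Kim and D.~Mayhew~\cite{BFKM} asked how large $f(n)$ is, and placed it between a single and a triple exponential (see (\ref{old})). We prove that
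$$\log\log f(n)=\Theta(n^2\log n).$$
We also construct, for every prime $p$, a matroid on $O((\log p)^{1/3})$ elements that is representable in characteristic $p$ and in no other. The exponent $1/3$ is best possible.
\end{abstract}

\section{Introduction}

A matroid is \textit{representable} over a field $K$ if its elements can be mapped to vectors over $K$ so that the independent sets are exactly the linearly independent ones. It is \textit{representable} if this holds for some $K$. For the general theory see~\cite{Oxley}. All logarithms below are binary.

R.~Rado~\cite{Rado} proved in 1957 that every representable matroid is representable over a finite field. Let $f(n)$ be the least $q$ such that every representable matroid on $n$ elements is representable over a field of order at most $q$. Define $c(n)$ in the same way, with the characteristic of the finite field in place of its order. Adding a loop does not affect representability, so both functions are non-decreasing. J.~Bell, D.~Funk, B.~D.~Kim and D.~Mayhew~\cite{BFKM} raised the problem of estimating them and obtained the following bounds.

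\begin{theorem}[\cite{BFKM}]
For large $n$,
\begin{equation}
2^{n/2-O(1)}\leq c(n)\leq 2^{2^{n^5}},\qquad c(n)\leq f(n)\leq 2^{2^{2^{n^3}}}.
\label{old}
\end{equation}
\end{theorem}

\noindent The lower bound comes from a related quantity. For a prime $p$ let $\mu(p)$ be the least number of elements in a matroid that is representable in characteristic $p$ and in no other. T.~Brylawski~\cite{Bry} showed that $\mu(p)\leq 2\log p+O(1)$.

For $f(n)$ one can do better by repeated squaring, which gives $\log\log f(n)=\Omega(n)$; see Example~\ref{example}. We do not claim this as new. The same device was used for real point configurations by J.~Goodman, R.~Pollack and B.~Sturmfels~\cite{GPS}, and doubly exponential alphabets are known to be necessary in network coding~\cite{LL}.

We determine the order of $\log\log f(n)$.

\begin{theorem}
There are constants $c_1,c_2>0$ such that for all large $n$
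$$c_1n^2\log n\leq\log\log f(n)\leq c_2n^2\log n.$$
\label{main}
\end{theorem}

We also find the typical order of $\mu(p)$.

\begin{theorem}
There is a constant $c_3$ such that for every prime $p$
$$\mu(p)\leq c_3(\log p)^{1/3}.$$
On the other hand, for large $x$ at most $x^{3/4}$ primes $p\leq x$ satisfy $\mu(p)\leq(3\log p)^{1/3}$.
\label{char}
\end{theorem}

\begin{corollary}
There is a constant $c_4>0$ such that for all large $n$
$$c_4n^3\leq\log c(n)\leq n^{n^2/4+6}.$$
\label{cor}
\end{corollary}

Both constructions start from the idea that D.~Cherkashin and F.~Petrov~\cite{CP} used for hypergraphs of positive discrepancy. They encode a large modulus, through its binary expansion, in a short system of linear equations with small coefficients. One family of edges makes several copies of each unknown equal, and another imposes the equations. For us vanishing minors play the role of edges.

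Two further savings are needed. First, an equation must cost a bounded number of \textit{entries} of the representing matrix, rather than a whole column. Second, the base of the expansion must grow with $n$. For Theorem~\ref{main} the first saving comes from the induced matchings of N.~Alon, A.~Moitra and B.~Sudakov~\cite{AMS}. The second comes from Hadamard matrices, which also underlie the ill-conditioned matrices of N.~Alon and V.~H.~V\~u~\cite{AV}. The next section shows the mechanism without these savings.

\section{Example}

For an $r\times s$ matrix $A$ let $M(A)$ be the matroid formed by the $r+s$ columns of $(I_r\,|\,A)$. Its bases correspond to the non-zero minors of $A$. Hence $M(A)$ is representable over a field $K$ if and only if some $r\times s$ matrix $A'$ over $K$ has exactly the same vanishing minors as $A$. We call such an $A'$ a \textit{model} of $A$.

A matrix is \textit{bordered} if its first row and first column consist of ones. By scaling rows and columns, we always take models of a bordered matrix to be bordered. In a bordered matrix the difference of two entries in one row, or in one column, is either trivially zero or, up to sign, a $2\times2$ minor. This gives the following rule.
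\begin{itemize}
\item[$(*)$] Two entries in one row or in one column are equal in $A'$ if and only if they are equal in $A$. An entry is $0$ (respectively $1$) in $A'$ if and only if it is $0$ (respectively $1$) in $A$.
\end{itemize}

We use two classical facts. The ternary projective plane $PG(2,3)$, which has $13$ elements, is representable exactly over the fields of characteristic $3$. Also, the largest power of $2$ dividing $3^e-1$ is at most $4e$, so
\begin{equation}
\mbox{if $\F_{3^e}$ has an element of multiplicative order $2^k$, then } e\geq 2^{k}/4.
\label{order}
\end{equation}

\begin{example}
\label{example}
Let $\zeta\in\overline{\F}_3$ have order $2^k$ and put $z_i=\zeta^{2^i}$. Let $A$ have three rows and consist of a column of ones followed by the blocks
$$\begin{pmatrix}1&1&1\\ z_i&1&z_i\\ z_i&z_i&z_{i+1}\end{pmatrix},\qquad i=0,\dots,k-1.$$
Consider a model of $A$. By $(*)$, all occurrences of $z_i$ are replaced by one element $z_i'$, and $z_k'=1\neq z_{k-1}'$. The lower right $2\times2$ minor of each block vanishes, so $z_{i+1}'=(z_i')^2$. Thus $z_0'$ has order $2^k$.

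The direct sum of $M(A)$ and $PG(2,3)$ is a representable matroid on $3k+17$ elements. By (\ref{order}), every field that represents it has at least $3^{2^{k-2}}$ elements.
\end{example}

Written additively, the equations here have coefficient vectors $(0,\dots,0,2,-1,0,\dots,0)$, as in~\cite{CP}. With $n$ elements we get about $n/3$ equations, and each multiplies the order by $2$. In the general construction there are $\Omega(n^2)$ steps, and each multiplies the order by $n^{\Omega(1)}$.

\section{Proofs}

A \textit{switch} in a matrix is a designated row together with a designated column, meeting in the entry $1$. We require that the row of one switch meets the column of any other switch in $0$. Take a square submatrix $W$ that avoids the switches, and enlarge it by the rows and columns of a set $\Sigma$ of switches. By the Schur complement formula, the resulting minor equals, up to sign,
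\begin{equation}
\det\Big(W-\sum_{\sigma\in\Sigma}a_\sigma b_\sigma\Big).
\label{schur}
\end{equation}
Here $a_\sigma$ is the column of $\sigma$ restricted to the rows of $W$, and $b_\sigma$ is the row of $\sigma$ restricted to the columns of $W$. The same switches can serve many different submatrices $W$.

The first lemma packs many diagonal submatrices into one table. Apart from the coloring, it is a weak form of the construction in~\cite{AMS}.

\begin{lemma}
Let $d$ be large, $N=2^d$ and $1\leq s\leq N^{1/5}$. In an $N\times N$ table there are disjoint sets $D_0,\dots,D_{L-1}$ of $s$ cells each, with $sL\geq N^2/2$, and a coloring of the rows and columns in $\lfloor\sqrt N\rfloor$ colors, such that for every $t$:
\begin{itemize}
\item[(i)] the cells of $D_t$ lie in rows of $s$ different colors and in columns of $s$ different colors;
\item[(ii)] the $s\times s$ subtable formed by these rows and columns meets $D_0\cup\dots\cup D_{L-1}$ only in $D_t$.
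\end{itemize}
\label{table}
\end{lemma}

\begin{proof}
Index the rows and the columns by $\{0,1\}^d$. Let $E$ be the set of cells $(x,y)$ whose Hamming distance satisfies $|\dist(x,y)-d/2|\leq\sqrt d$. Chebyshev's inequality gives $|E|\geq 3N^2/4$. Split $E$ into at most $3^d$ parts according to the vector $x+y\in\{0,1,2\}^d$. Distinct cells $(x,y)$, $(x',y')$ of one part satisfy $x\neq x'$, $y\neq y'$ and
$$\dist(x,y')=\dist(x',y)=\dist(x,y)-\dist(x,x').$$
Call them close if $\dist(x,x')\leq2\sqrt d$. If they are not close, then neither $(x,y')$ nor $(x',y)$ belongs to $E$.

A cell is close to fewer than $\Delta=\sum_{i\leq2\sqrt d}\binom di=2^{o(d)}$ others. So each part splits greedily into at most $\Delta$ classes without close pairs. Cut every class into sets of size $s$ and discard the remainders. The resulting sets satisfy (ii). We have discarded at most $3^d\Delta s=o(N^2)$ cells, because $3\cdot2^{1/5}<4$.

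Now color the rows and columns uniformly and independently. A given set violates (i) with probability at most $s^2/\lfloor\sqrt N\rfloor=o(1)$. Fix a coloring for which a fraction $o(1)$ of the sets do so, and discard these sets as well.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $N=2^d$ be large, and let $m$ be the largest power of $2$ with $4m+2\leq N^{1/5}$. Apply Lemma~\ref{table} with $s=4m+2$. Then
\begin{equation}
m\geq N^{1/5}/10,\qquad mL\geq sL/6\geq N^2/12.
\label{sizes}
\end{equation}
Let $H=(H_{ji})_{0\leq j,i<m}$ be a Hadamard matrix, so $H_{ji}=\pm1$ and $H^TH=mI$. Choose $\zeta\in\overline{\F}_3$ of order $m^{mL}$, and put $z_i=\zeta^{m^i}$ for $0\leq i\leq mL$. For $0\leq t<L$ define
\begin{equation}
y_{t,j}=\prod_{i=0}^{m-1}z_{tm+i}^{H_{ji}},\qquad 0\leq j<m.
\label{first}
\end{equation}
Since $H^TH=mI$, we have $\prod_j y_{t,j}^{H_{ji}}=z_{tm+i}^m$, that is,
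\begin{equation}
z_{tm+i+1}=\prod_{j=0}^{m-1}y_{t,j}^{H_{ji}},\qquad 0\leq i<m.
\label{second}
\end{equation}

We build a matrix $A$ in four steps. All unspecified entries are zero.
\begin{enumerate}
\item Take the $N\times N$ table. In the cells of $D_t$ write, in any order, the $4m+2$ elements
$$z_{tm}^{\pm1},\dots,z_{tm+m}^{\pm1},\quad y_{t,0}^{\pm1},\dots,y_{t,m-1}^{\pm1}.$$
\item For $1\leq t<L$ the element $z_{tm}$ has been assigned one cell in $D_{t-1}$ and one in $D_t$. Call this pair of cells a link. Links are disjoint, so a row of the table meets at most $N$ of them. Add $2N$ columns, and greedily give each link one of these columns so that links meeting a common row get different columns. In the column of the $t$-th link write $z_{tm}$ in the rows of its two cells.
\item For every ordered pair $(a,b)$ of colors add a switch. Its column has ones in the table rows of color $a$, and its row has ones in the table columns of color $b$.
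\item Add a border of ones.
\end{enumerate}
There are at most $N$ switches, so $M(A)$ has at most $6N+2$ elements.

Let $A'$ be a model of $A$. We claim that if the entries in some cells $(i_1,j_1),\dots,(i_k,j_k)$ of one set $D_t$ have product $1$ in $A$, then they have product $1$ in $A'$. By (ii), the rows $i_1,\dots,i_k$ and the columns $j_1,\dots,j_k$ form a diagonal submatrix; let $w_1,\dots,w_k$ be its diagonal. For each $l$ take the switch given by the colors of the row $i_l$ and the column $j_{l+1}$, where $j_{k+1}=j_1$. By (i) these switches are distinct, and the sum in (\ref{schur}) is the permutation matrix of a $k$-cycle. So the minor (\ref{schur}) equals
$$w_1w_2\cdots w_k-1.$$
Zeros and ones are preserved by $(*)$, so the same computation applies to $A'$. The minor vanishes in $A$, hence in $A'$, and the claim follows.

Apply the claim first to the pairs of cells assigned to an element and its inverse. In $A'$ they again hold mutually inverse elements. Next, after division by its left side, each of (\ref{first}) and (\ref{second}) says that the product over some subset of $D_t$ is $1$. So these equations hold for the corresponding entries of $A'$. Finally, by step 2 and $(*)$, the two cells of every link hold the same element of $A'$. Thus the entries $z_i'$ of $A'$ that replace $z_i$ are well defined, and substituting (\ref{first}) into (\ref{second}) gives
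$$z_{i+1}'=(z_i')^m,\qquad 0\leq i<mL.$$
By $(*)$ we also have $z_{mL}'=1\neq z_{mL-1}'$. Therefore the order of $z_0'$ is a power of $2$ greater than $m^{mL-1}$.

The direct sum of $M(A)$ and $PG(2,3)$ is representable and has at most $7N$ elements. A finite field that represents it is $\F_{3^e}$ for some $e$, and $e\geq m^{mL-1}/4$ by (\ref{order}). Together with (\ref{sizes}) this yields
$$\log\log f(7N)\geq(mL-1)\log m-2=\Omega(N^2\log N).$$
For general $n$ take the largest $N=2^d$ with $7N\leq n$.
\end{proof}

The upper bound is a matter of effective elimination. We derive it from an algebraic relation among $v+1$ polynomials in $v$ variables. This is the approach of Z.~Jelonek~\cite{Jel} to the effective Nullstellensatz, and of C.~D'Andrea, T.~Krick and M.~Sombra~\cite{DKS} to its arithmetic version. Our case has a short direct proof, based on two standard results.
\begin{itemize}
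\item \textit{Siegel's lemma}~\cite[Lemma 2.9.1]{BG}. Consider at most $U/2$ homogeneous linear equations in $U$ unknowns, with integer coefficients of absolute value at most $V$, where $V\geq1$. They have a non-zero integer solution with all coordinates at most $UV$ in absolute value.
\item \textit{Analytic independence}~\cite[Theorem 14.5]{Mat}. If a homogeneous polynomial over a Noetherian local ring vanishes at a system of parameters, then all its coefficients lie in the maximal ideal.
\end{itemize}

Let $n$ be large. Fix an $r\times(n-r)$ matrix $A$ over some field, with $0<r<n$. Let $X$ be the matrix of the same shape whose entries are indeterminates $x_1,\dots,x_v$, where $v=r(n-r)\leq n^2/4$. It has at most $2^n$ minors. Let $g_1,\dots,g_s$ be those that vanish at $A$. Take further indeterminates $u=(u_1,\dots,u_v)$ and put
$$\ell=u_1x_1+\dots+u_vx_v,\qquad B=\lceil n^{n^2/4+3}\rceil,\qquad C=2^{n^2B}.$$

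\begin{lemma}
Let $\Lambda$ be $\Z$ or $\F_p$. Let $\p\subset\Lambda[x]$ be a prime ideal of height $k$ that is minimal over $(g_1,\dots,g_s)$. Suppose that each of $h_1,\dots,h_{v+1-k}$ is a minor of $X$ or equals $\ell$. Then there is a non-zero polynomial $Q\in\Lambda[u,T_1,\dots,T_{v+1-k}]$, of total degree at most $B$ in the $T_i$, such that
$$Q(u,h_1,\dots,h_{v+1-k})\in\p[u].$$
If $\Lambda=\Z$, the coefficients of $Q$ can be taken at most $C$ in absolute value.
\label{elim}
\end{lemma}

\begin{proof}
Put $G_j=\sum_{i=1}^st_{ji}g_i$ for $1\leq j\leq k$, with new indeterminates $t_{ji}$. Let $w$ be the list of all the $t_{ji}$ and $u_i$, and let $\tau=ks+v=2^{O(n)}$ be its length. In multi-index notation, consider the products
$$w^\beta G^\alpha h^\gamma,\qquad|\alpha|+|\gamma|\leq B,\qquad0\leq\beta_i<2\tau B.$$
There are $U=(2\tau B)^\tau\binom{B+v+1}{v+1}$ of them. Each has total degree at most $nB$ in $x$ and degree less than $(2\tau+1)B$ in every $w_i$. So the number of monomials that occur in them is at most
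$$((2\tau+1)B)^\tau\binom{nB+v}{v}\leq2(2\tau B)^\tau n^v\binom{B+v}{v}=\frac{2(v+1)n^v}{B+v+1}\,U\leq\frac U2.$$
Hence the products are linearly dependent: there is a non-zero $P\in\Lambda[w,Y,T]$, of total degree at most $B$ in $(Y,T)$, with $P(w,G,h)=0$.

Let $\Lambda=\Z$. The absolute values of the coefficients of any $G_j$ or $h_i$ sum to at most $(2n)^n$. So the products have coefficients at most $(2n)^{nB}$ in absolute value. Since $\log U=2^{O(n)}$, Siegel's lemma lets us choose $P$ with coefficients bounded by $U(2n)^{nB}\leq C$.

The localization of $\Lambda[x,w]$ at $\p[w]$ has dimension $k$. We check that $G_1,\dots,G_k$ is a system of parameters in it. It suffices to show, by induction on $j\leq k$, that every prime $\q\subset\p[w]$ minimal over $(G_1,\dots,G_j)$ has height $j$. This is clear for $j=0$. Suppose that it holds for some $j<k$. Such a $\q$ is extended from the subring that omits $t_{j+1,1},\dots,t_{j+1,s}$. So if $\q$ contained $G_{j+1}$, it would contain every $g_i$, and then $\p$, by the minimality of $\p$. This is impossible, as $j<k$. Therefore every prime inside $\p[w]$ that contains $G_1,\dots,G_{j+1}$ has height at least $j+1$. Krull's height theorem completes the step.

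Write $P=\sum_\alpha P_\alpha(w,T)Y^\alpha$, and choose $\alpha$ with $P_\alpha\neq0$ and $|\alpha|$ minimal. A monomial in the $G_j$ of degree greater than $|\alpha|$ is a monomial of degree $|\alpha|$ times an element of $\p[w]$. So $P(w,G,h)=0$ can be read as a homogeneous relation of degree $|\alpha|$ among the $G_j$, in which the coefficient of $G^\alpha$ is congruent to $P_\alpha(w,h)$ modulo $\p[w]$. By analytic independence, $P_\alpha(w,h)\in\p[w]$. The $h_i$ do not involve the $t_{ji}$, so we may take for $Q$ any non-zero coefficient of $P_\alpha$, regarded as a polynomial in the $t_{ji}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Matroids of rank $0$ or $n$ are representable over $\F_2$. Every other representable matroid on $n$ elements is $M(A)$ for some $A$ as above. The kernel of evaluation at $A$ is a prime ideal of $\Z[x]$ that contains $g_1,\dots,g_s$ and no other minor. Choose inside it a prime $\p$ minimal over $(g_1,\dots,g_s)$, and put $R=\Z[x]/\p$. Among the $x_i$ choose a transcendence basis $y=(y_1,\dots,y_e)$ of the fraction field of $R$ over its prime field. Note that the $x_i$ are themselves minors of $X$.

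First we choose the characteristic. Suppose that $\p$ contains a prime number $p$. Then $\p$ has height $v-e+1$, and Lemma~\ref{elim} applies to the list $y_1,\dots,y_e$. These elements of $R$ are algebraically independent over $\F_p$, so $p$ divides all coefficients of $Q$. Hence $p\leq C$. In this case put $\Lambda=\F_p$ and replace $\p$ by its image in $\F_p[x]$. If instead $\p\cap\Z=0$, put $\Lambda=\Z$ and let $p$ be a prime with $C<p\leq2C$.

In both cases $\p$ now has height $v-e$, and $R$ contains the polynomial ring $\Lambda[y]$. For every minor $h\notin\p$ apply Lemma~\ref{elim} to the list $y_1,\dots,y_e,h$, and take a non-zero coefficient with respect to $u$. We get a non-zero $Q_h\in\Lambda[y][T]$ with $Q_h(h)=0$ in $R$. Since $R$ is a domain and $h\neq0$ in $R$, we may divide by a power of $T$ and assume that $Q_h$ has a non-zero constant term. The list $y_1,\dots,y_e,\ell$ gives a non-zero $Q_*\in\Lambda[y][u,T]$ with $Q_*(u,\ell)=0$ in $R[u]$.

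Let $\delta\in\Lambda[y]$ be the product of the leading coefficients and the constant terms of all the $Q_h$, and of one non-zero coefficient of $Q_*$. Every factor is non-zero modulo $p$; for $\Lambda=\Z$ this is because $p>C$. Also $\deg\delta\leq(2^{n+1}+1)B<C$. Let $q$ be the least power of $p$ exceeding $C$, so that $q\leq2C^2$. Then $\delta(a)\neq0$ for some $a\in\F_q^e$.

Every $x_i$ either is zero in $R$ or is a root of $Q_{x_i}$. Hence $R[1/\delta]$ is integral over $\Lambda[y,1/\delta]$, and the substitution $y\mapsto a$ extends to a homomorphism $\varphi\colon R[1/\delta]\to\overline{\F}_q$. We have $\varphi(g_i)=0$ for all $i$. For any other minor $h$ the element $\varphi(h)$ is a root of a polynomial with non-zero constant term, so $\varphi(h)\neq0$. Thus $\varphi(X)$ is a model of $A$.

The substitution $y\mapsto a$ turns $Q_*$ into a non-zero element of $\F_q[u][T]$ of degree at most $B$ in $T$. The linear form $\sum u_i\varphi(x_i)$ is its root, and so are all the conjugates of this form over $\F_q$. Hence the matrix $\varphi(X)$ has at most $B$ conjugates, and its entries generate an extension of $\F_q$ of degree at most $B$. We have proved that
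\begin{equation}
c(n)\leq2C,\qquad f(n)\leq(2C^2)^B.
\label{upper}
\end{equation}
In particular, $\log\log f(n)\leq(n^2/2+O(1))\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Let $k$ be the least integer with $p<2^{k^3}$. We build a bordered integer matrix $A$ with $O(k)$ rows and columns, starting from the $1\times1$ matrix $(1)$. New entries are ones on the border and zeros elsewhere, unless specified. Call an entry \textit{rigid} if in every model of $A\bmod p$, over any field $K$, it is replaced by the image of the same integer in $K$. A rigid entry stays rigid when rows and columns are added. It suffices to produce a rigid entry equal to $p$. Indeed, this entry is zero in $A\bmod p$, hence in every model, and so $p=0$ in $K$.

By $(*)$, zeros and ones are rigid, and so is an entry equal to a rigid entry of its row or column. Thus a rigid number $a\neq0,1$ can be \textit{brought} into a new row: we write $a$ where this row meets a column holding a rigid $a$, and then every $a$ in the row is rigid. Given rigid numbers $a$ and $b$, place one of the singular matrices
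$$\begin{pmatrix}1&a\\ b&ab\end{pmatrix},\qquad\begin{pmatrix}1&0&a\\0&1&b\\1&1&a+b\end{pmatrix}$$
in new rows and columns, and bring $a$ and $b$ into its first and second row. Its lower right entry is then rigid. So an addition or a multiplication costs $O(1)$ rows and columns. This is a form of von Staudt's classical construction.

Put $z=2^k$. With $O(k)$ operations we obtain rigid entries equal to
$$2^j,\qquad z^j,\qquad b_j=1+z+\dots+z^{j-1}\qquad(0\leq j\leq k),$$
where $b_0=0$. Expand $p$ in base $z$:
$$p=\sum_{i=0}^{k-1}\sum_{j=0}^{k-1}d_{ij}z^{ki+j},\qquad0\leq d_{ij}<z.$$
Add rows $\rho_0,\dots,\rho_{k-1}$ and columns $\gamma_0,\dots,\gamma_k$, and write $x_{ij}=\sum_{j'<j}d_{ij'}z^{j'}$ in the cell $(\rho_i,\gamma_j)$. Add a row $\rho$ with ones in all the columns $\gamma_j$. Add switches numbered $0,\dots,k-1$. The column of the switch $l$ has $2^l$ in each of the rows $\rho_0,\dots,\rho_{k-1}$, and its row has $b_j$ in the column $\gamma_j$ for each $j$. For each of the $2k+1$ numbers $2^l$ and $b_j$ add one more row, bring the number into it, and write the number also in the column of the switch $l$ or in $\gamma_j$, respectively. Now all entries of the switches are rigid.

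The entry $x_{i0}=0$ is rigid. Suppose that $x_{ij}$ is rigid, where $j<k$. Take the rows $\rho,\rho_i$, the columns $\gamma_j,\gamma_{j+1}$, and the set $\Sigma$ of switches with $\sum_{l\in\Sigma}2^l=d_{ij}$. The minor (\ref{schur}) equals
$$\det\begin{pmatrix}1&1\\x_{ij}-d_{ij}b_j&x_{i,j+1}-d_{ij}b_{j+1}\end{pmatrix}=x_{i,j+1}-x_{ij}-d_{ij}z^j=0.$$
It involves $x_{i,j+1}$ with coefficient $1$, and all its other entries are rigid. Hence $x_{i,j+1}$ is rigid. By induction all the $x_{ik}$ are rigid, and $O(k)$ further operations give a rigid entry $\sum_ix_{ik}(z^k)^i=p$. Therefore $\mu(p)=O(k)=O((\log p)^{1/3})$.

For the second statement we use a theorem of P.~Nelson~\cite{Nelson}: for $n\geq12$ there are at most $2^{n^3/4}$ representable matroids on a given set of $n$ elements. Since we may add loops, at most $2^{n^3/4}$ primes have $\mu(p)\leq n$. Now put $n=\lfloor(3\log x)^{1/3}\rfloor$.
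\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bound follows from (\ref{upper}). For the lower bound, Bertrand's postulate gives a prime $p$ with $(n/c_3)^3-2\leq\log p\leq(n/c_3)^3$. Then $\mu(p)\leq n$ by Theorem~\ref{char}, so $c(n)\geq p$.
\end{proof}

\section{Discussion}

\begin{itemize}

\item Any $c_2>1/2$ works in Theorem~\ref{main}, while our $c_1$ is small and was not optimized. We do not know whether $\log\log f(n)/(n^2\log n)$ has a limit.

\item The proof of the upper bound also shows that for large $n$ and every prime $p>C$, a matroid on $n$ elements is representable in characteristic $p$ if and only if it is representable in characteristic $0$. Indeed, either assumption forces $\p\cap\Z=0$. Then the fraction field of $R$ represents the matroid, and the homomorphism $\varphi$ exists for every $p>C$.

\item In the proof of the lower bound one may take a complex root of unity $\zeta$ and omit $PG(2,3)$. The resulting matroid on at most $n$ elements is representable over a number field. Every number field that represents it contains a root of unity of order $2^k>m^{mL-1}$, and so has degree $n^{\Omega(n^2)}$.

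\item The growth of $c(n)$ is not settled here: Corollary~\ref{cor} leaves it between a single and a double exponential. By Nelson's theorem, at most $2^{n^3/4}$ primes occur as the least positive characteristic of a matroid on $n$ elements. So a construction that handles all primes up to a given size, as ours does, cannot give more than $\log c(n)=\Omega(n^3)$. A doubly exponential lower bound would have to use very special primes.

\end{itemize}

\end{document}
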